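\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\pt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\iddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[An elementary extension of the relative curvature form]
{An elementary proof of the extension of the relative canonical curvature
form for families of Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a degenerating K\"ahler family of Calabi-Yau manifolds, the Ricci-flat
volume forms give the relative canonical bundle a semipositive metric away
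from the singular fibers. Choi and Schumacher proved that its curvature
extends to the total space as a closed positive current. We deduce this
theorem from the constancy of the fiber volume, by one application of the mean
value inequality on a thin polydisc. No $L^2$ extension theorem, Bergman kernel
approximation, Hodge theoretic asymptotics or resolution of singularities is
needed. The argument also applies to twisted K\"ahler-Einstein metrics.
\end{abstract}

\maketitle

\section{Introduction}\label{S:int}

Canonical metrics on the fibers of a holomorphic family produce semipositive
forms, such as the Weil-Petersson form, over the locus where the family is
smooth. To use these forms on a compactified moduli space, one has to continue
them as positive currents across the singular fibers. This comes down to an
upper bound for their local potentials. The difficulty is that estimates made
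on a single fiber depend on its geometry, which degenerates.

We consider the Ricci-flat case. Let $f:X\to S$ be a proper, surjective
holomorphic map of complex manifolds, with $\dim S=d$ and $\dim X=N=n+d$, and
let $\omega$ be a K\"ahler form on $X$. Manifolds are understood to be
connected. The singular values of $f$ form a nowhere dense analytic set
$W\subset S$. Put
\[
Z=f^{-1}(W),\qquad S'=S\setminus W,\qquad X'=X\setminus Z .
\]
Assume that the fibers $X_s$, $s\in S'$, are Calabi-Yau manifolds, meaning that
$c_1(X_s)=0$ in real cohomology. Yau's theorem \cite{Yau} and the implicit
function theorem give a smooth real form $\rho=\omega+\iddb\varphi$ on $X'$
that restricts to a Ricci-flat K\"ahler form on each of these fibers. Its
fiberwise volume forms define a hermitian metric $h^\rho$ on $K_{X'/S'}$, whose
curvature form we call $\Theta'$. The volume
$V=\int_{X_s}\rho^n=\int_{X_s}\omega^n$ does not depend on $s\in S'$. (Here and
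below, $n$-th powers of forms include the factor $1/n!$.) Braun, Choi and
Schumacher \cite{BCS} showed that
\begin{equation}\label{E:wp}
\Theta'=\frac1V\,f^*\omega^{WP}\ \geq\ 0\qquad\text{on }X',
\end{equation}
where $\omega^{WP}$ is the Weil-Petersson form on $S'$. Our purpose is to give
a short proof of the main theorem of Choi and Schumacher \cite{CS}.

\begin{theorem}\label{T:main}
Let $f:X\to S$ be a proper, surjective holomorphic map from a K\"ahler manifold
to a complex manifold, with Calabi-Yau fibers over $S'$. Then the local weights
of $h^\rho$ extend plurisubharmonically across $Z$. In particular, $\Theta'$ is
the restriction of a $d$-closed positive $(1,1)$-current $\Theta$ on $X$.
\end{theorem}

The 2018 version of \cite{CS} also assumes that $f$ is open and that $S$ is
K\"ahler. Neither assumption is used here.

As in \cite{CS}, one can now form $f_*(\Theta\wedge\omega^n)$. This is a closed
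positive $(1,1)$-current on $S$ because $f$ is proper, and it equals
$\omega^{WP}$ on $S'$ by \eqref{E:wp}. This proves the following.

\begin{corollary}\label{C:wp}
There is a closed positive current on $S$ whose restriction to $S'$ is the
Weil-Petersson form.
\end{corollary}

The proof in \cite{CS} follows P\u{a}un \cite[\S3.3]{Paun}. On each fiber, a
weight $\theta$ of $h^\rho$ is approximated by logarithms of moduli of
holomorphic functions, using Demailly's method and the Ohsawa-Takegoshi
theorem. These functions are extended to an open subset of $X$, with uniform
bounds, by the $L^{2/m}$ extension theorem of \cite{BP2}. They are then
estimated by the mean value inequality. The related extension theorems for
relative pluricanonical metrics rest either on $L^2$ extension as well
\cite{BP1,PT}, or on coverings, resolution of singularities and Hodge theory
\cite[\S3.2]{Tsuji}.

We apply the mean value inequality to $e^\theta$ itself. A point at distance
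$\varepsilon$ from the general part of $Z$ is the center of a polydisc in $X'$
with one radius equal to $\varepsilon$ and the other radii fixed. Its volume is
of order $\varepsilon^2$. Its image in $S$ lies in a tube of volume
$O(\varepsilon^2)$, and all fibers have volume $V$. So the integral of
$e^\theta$ over the polydisc is $O(\varepsilon^2)$, and the mean value is
bounded. This estimate, Proposition~\ref{P:bound}, replaces the approximation
theorem and both extension theorems of Ohsawa-Takegoshi type.

The other ingredients are familiar. The constant fiber volume is already the
geometric input in \cite{Paun,CS}; see also \cite[\S2.2]{LPWZ} for upper bounds
obtained from it in smooth families. The reduction to general points of
vertical divisors is standard, and is combined with $L^{2/m}$ extension in
\cite{Wang}, for example. Fiber integration is used in \cite{Kim} to compare
the poles of volume forms on the total space and on the base.

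\section{Preliminaries}\label{S:prelim}

\subsection{Local weights and the volume of the fibers}\label{S:weights}

Let $(U,z)$ be a chart of $X$ that $f$ maps into a chart $(G,s)$ of $S$. We
write $\lambda$ for Lebesgue measure in either chart, and $d\lambda$ for its
volume form. The weight $\theta$ of $h^\rho$ is the smooth function on
$U\setminus Z$ given by
\begin{equation}\label{E:weight}
\rho^n\wedge f^*d\lambda(s)=e^{\theta}\,d\lambda(z).
\end{equation}
Thus $e^{-\theta}$ is the squared norm of the coordinate frame of
$K_{X/S}=K_X\otimes f^*K_S^{-1}$, and $\Theta'=\iddb\theta$. A change of charts
adds $\log|J|^2$ to $\theta$, where $J$ is holomorphic and has no zeros on the
whole overlap, including the points of $Z$.

Let $E\subset G$ be open. The form \eqref{E:weight} is positive, so Fubini's
theorem for the submersion $X'\to S'$ gives
\begin{equation}\label{E:mass}
\int_{(U\setminus Z)\cap f^{-1}(E)}e^{\theta}\,d\lambda(z)
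\ \leq\ \int_{E\cap S'}\Big(\int_{X_s}\rho^n\Big)\,d\lambda(s)
\ =\ V\,\lambda(E).
\end{equation}

\subsection{Removable singularities of plurisubharmonic functions}

We need the classical analogues of the two Riemann extension theorems.

\begin{proposition}[Grauert-Remmert \cite{GR}]\label{P:GR}
Let $B$ be a nowhere dense analytic subset of an open set $U\subset\CC^N$. A
plurisubharmonic function $u$ on $U\setminus B$ has a unique plurisubharmonic
extension to $U$ in each of the following cases:
\begin{itemize}
\item[(i)] $u$ is bounded from above near every point of $B$;
\item[(ii)] $B$ has codimension at least two.
\end{itemize}
\end{proposition}

We recall why (ii) reduces to (i). Suppose $0\in B$. Choose a complex
$2$-plane $L$ such that $0$ is isolated in $L\cap B$, and a small ball
$Q\subset L$ centered at $0$. For $x$ near $0$, the spheres $x+\pt Q$ lie in a
fixed compact set $K\subset U\setminus B$. Then $(x+Q)\cap B$ is a compact
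analytic set, hence finite. If $x\notin B$, some complex line through $x$ in
$x+L$ misses this finite set. The maximum principle on the disc that this line
cuts out of $x+Q$ gives $u(x)\leq\max_K u$.

\subsection{Curvature over the regular locus}\label{S:smooth}

The next statement concerns smooth families only. It is part of \eqref{E:wp},
which \cite{CS} also quotes from \cite{BCS}. For completeness we include a
condensed version of the computation in \cite{BCS}. A reader who accepts
\eqref{E:wp} can go directly to Section~\ref{S:ext}.

\begin{proposition}[\cite{BCS}]\label{P:psh}
The weights $\theta$ are plurisubharmonic on $X'$.
\end{proposition}

\begin{proof}
Use coordinates on $X'$ that consist of base coordinates and fiber coordinates
$z^1,\dots,z^n$. Then $\theta=\log\det(g_{\alpha\bar\beta})$, where
$\rho=\frac{\sqrt{-1}}2g_{j\bar k}\,dz^j\wedge d\bar z^k$ and Greek indices run
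over $1,\dots,n$. This formula is compatible with restricting the family to a
disc in $S'$, so we may assume $d=1$. Put $z^0=s$, let Latin indices run over
$0,\dots,n$, and let subscripts of $\theta$ denote derivatives.

The horizontal lift $v=v^j\pt_j$ of $\pt/\pt s$ is defined by $v^0=1$ and
$v^jg_{j\bar\beta}=0$. Apply $g^{\bar\beta\gamma}\pt_\gamma$, respectively
$\pt_{\bar\gamma}$, to the last equation. Since $d\rho=0$, we get
\begin{equation}\label{E:v}
\pt_\alpha v^\alpha+v^j\theta_j=0,\qquad
g_{\alpha\bar\beta}\,\pt_{\bar\gamma}v^\alpha
=g_{\alpha\bar\gamma}\,\pt_{\bar\beta}v^\alpha .
\end{equation}
Applying $\pt_{\bar k}$ to the first identity gives
$\theta_{j\bar k}v^j=-e^{-\theta}\pt_\alpha(e^\theta\pt_{\bar k}v^\alpha)$. If
$w$ is a smooth section of $T_X|_{X_s}$, then
$\ol{w^k}(\pt_{\bar k}v^\alpha)\pt_\alpha$ is a global vector field on $X_s$.
Its divergence has integral zero, that is,
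\begin{equation}\label{E:parts}
\int_{X_s}\theta_{j\bar k}\,v^j\,\ol{w^k}\,\rho^n
=\int_{X_s}\pt_{\bar k}v^\alpha\;\ol{\pt_{\bar\alpha}w^k}\,\rho^n .
\end{equation}

The fibers are Ricci-flat, so $\theta_{\alpha\bar\beta}$ vanishes identically.
Hence $\xi=\theta_{\alpha\bar0}\,dz^\alpha$ is a well defined $1$-form on
$X_s$, and it is holomorphic because
$\pt_{\bar\beta}\theta_{\alpha\bar0}=\pt_{\bar0}\theta_{\alpha\bar\beta}=0$.
By Bochner's theorem, holomorphic $1$-forms on a compact Ricci-flat K\"ahler
manifold are parallel. So the vector field $w$ with $w^0=0$ and
$\ol{w^\beta}=g^{\bar\beta\alpha}\theta_{\alpha\bar0}$ is parallel, and
therefore holomorphic. For this $w$, equation \eqref{E:parts} reads
$\int_{X_s}|\xi|^2\rho^n=0$. Thus $\theta_{\alpha\bar0}$ vanishes identically.

The only remaining coefficient is the real function $\theta_{0\bar0}$. It is
constant on $X_s$, since
$\pt_\alpha\theta_{0\bar0}=\pt_0\theta_{\alpha\bar0}=0$. Now take $w=v$ in
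\eqref{E:parts} and put $A=(\bar\pt v)|_{X_s}$. The symmetry in \eqref{E:v}
gives $V\theta_{0\bar0}=\int_{X_s}|A|^2\rho^n\geq0$.
\end{proof}

\section{Extension of the curvature form across the singular fibers}
\label{S:ext}

We first bound a weight in a model situation, and then check that this model
describes $Z$ outside a set of codimension two. Let $\Delta\subset\CC$ be the
unit disc and let $H=\{z\in\Delta^N: z^1=0\}$.

\begin{proposition}\label{P:bound}
Let $f=(f^1,\dots,f^d):\Delta^N\to\Delta^d$ be holomorphic, with $f^1=0$ on
$H$. Let $\theta$ be a plurisubharmonic function on $\Delta^N\setminus H$ such
that
\[
\int_{f^{-1}(E)\setminus H}e^\theta\,d\lambda\leq V\,\lambda(E)
\qquad\text{for all open sets }E\subset\Delta^d .
\]
Then $e^{\theta}\leq 4^N\pi^{d-N}V$ on $(\frac12\Delta)^N\setminus H$.
\end{proposition}

\begin{proof}
Let $x\in(\frac12\Delta)^N\setminus H$ and $\varepsilon=|x^1|$. The open
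polydisc $P$ with center $x$ and radii $(\varepsilon,\frac12,\dots,\frac12)$
lies in $\Delta^N\setminus H$. The Schwarz lemma in the variable $z^1$ gives
$|f^1(z)|\leq|z^1|$. Hence $f(P)$ is contained in
$E=\{s\in\Delta^d:|s^1|<2\varepsilon\}$. The function $e^\theta$ is
plurisubharmonic, so the mean value inequality yields
\[
e^{\theta(x)}\leq\frac1{\lambda(P)}\int_Pe^\theta\,d\lambda
\leq V\,\frac{\lambda(E)}{\lambda(P)}
=V\,\frac{4\pi^d\varepsilon^2}{4^{1-N}\pi^N\varepsilon^2}
=4^N\pi^{d-N}V. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $W_0=W$ and $W_{k+1}=\Sing W_k$, all analytic sets being reduced. Then
$W_d=\emptyset$. For each irreducible component $D$ of $Z$ of dimension $N-1$,
let $k(D)$ be the largest $k$ with $f(D)\subset W_k$. Then
$D\cap f^{-1}(W_{k(D)+1})$ is a proper analytic subset of $D$. Let $B$ be the
union of these subsets, of $\Sing Z$, and of the components of $Z$ of dimension
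less than $N-1$. The union is locally finite, so $B$ is an analytic subset of
$X$ of codimension at least two.

Let $p\in Z\setminus B$. Near $p$, the set $Z$ is a smooth hypersurface and
coincides with one component $D$. Moreover $f(p)$ is a smooth point of
$W_{k(D)}$, which has dimension less than $d$. Choose a chart $G\cong\Delta^d$
centered at $f(p)$ with $W_{k(D)}\cap G\subset\{s^1=0\}$. Then choose a chart
$U\cong\Delta^N$ centered at $p$ with $f(U)\subset G$ and
$Z\cap U=D\cap U=H$. In these charts $f^1=0$ on $H$. By
Proposition~\ref{P:psh} and \eqref{E:mass}, the weight $\theta$ satisfies the
hypotheses of Proposition~\ref{P:bound}. So it is bounded from above near $p$.
The same then holds in any other pair of charts, since $\log|J|^2$ is locally
bounded.

Therefore every weight extends plurisubharmonically across $Z\setminus B$ by
Proposition~\ref{P:GR}(i), and then across $B$ by Proposition~\ref{P:GR}(ii).
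By uniqueness, the extended weights still differ on overlaps by the
pluriharmonic functions $\log|J|^2$. The local currents $\iddb\theta$ thus
define a $d$-closed positive $(1,1)$-current $\Theta$ on $X$, and
$\Theta|_{X'}=\Theta'$.
\end{proof}

\section{Application to twisted K\"ahler-Einstein metrics}\label{S:appl}

Ricci-flatness entered only through Proposition~\ref{P:psh}. The same proof
therefore gives a statement with no condition on the first Chern class of the
fibers.

\begin{theorem}\label{T:twist}
Let $f:X\to S$ be a proper, surjective holomorphic map of complex manifolds.
Let $W\subsetneq S$ be an analytic set containing its singular values, and put
$X'=X\setminus f^{-1}(W)$. Let $\beta$ and $\rho$ be smooth, closed, real
$(1,1)$-forms on $X$ and $X'$ respectively, with $\rho$ positive definite on
the fibers. Suppose that the curvature $\Theta'$ of the metric $h^\rho$ defined
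by \eqref{E:weight} satisfies $\Theta'+\beta\geq0$ on $X'$. Then $h^\rho$
extends to a singular hermitian metric on $K_{X/S}$ whose curvature current
$\Theta$ satisfies $\Theta+\beta\geq0$ on $X$.
\end{theorem}

\begin{proof}
Since $\rho$ is closed and $S\setminus W$ is connected, the fiber volume is
constant, and \eqref{E:mass} holds. On a small chart write $\beta=\iddb b$ with
$b$ smooth and $b\leq0$. Then $\theta+b$ is plurisubharmonic off $f^{-1}(W)$
and also satisfies \eqref{E:mass}. The proof of Theorem~\ref{T:main}, applied
to $\theta+b$, extends these functions plurisubharmonically. Subtracting $b$
gives the weights of the extended metric.
\end{proof}

For example, let $X$ and $S$ be compact K\"ahler, let $\beta\geq0$, and assume
that $2\pi c_1(K_{X_s})+[\beta|_{X_s}]$ is a K\"ahler class for every
$s\notin W$. The fiberwise twisted K\"ahler-Einstein metrics are then the
restrictions of a form $\rho$ with $\rho=\Theta'+\beta$, and P\u{a}un proves in
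\cite[\S3.2]{Paun} that $\rho\geq0$ on $X'$. Theorem~\ref{T:twist} recovers the
extension statement of \cite[\S3.3]{Paun}.

\end{document}
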